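\documentclass[prd,amsmath,amsfonts,amssymb]{revtex4}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\tr}{\mathfrak t}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Remarks on the hidden symmetries of massive fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The action of a massive field becomes conformally invariant when the metric is transformed together with the field, but no conserved current results. We determine which symmetries a massive field has when a metric of constant curvature is held fixed. For symmetric tensors and tensor-spinors of any spin, in any dimension $n\geq4$, we classify the linear differential operators of all orders that map solutions to solutions. In (anti-)de Sitter space they are all polynomials in the isometries, unless $\nu=\Delta-(n-1)/2$ is half an odd integer (bosons) or an integer (fermions). At these masses there are hidden symmetries, which give conserved currents, and we obtain their exact multiplicities. Only for the conformally coupled scalar do the isometries extend to the conformal algebra. In Minkowski space there are no hidden symmetries.
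\end{abstract}

\maketitle

\section{Introduction}

The conformal invariance of electrodynamics goes back to Cunningham and Bateman~\cite{cuba}, and it is a standard result that mass terms break it~\cite{ccj}. Guillen~\cite{guillen} pointed out that the actions of massive scalar and spinor fields are invariant if the variation of the metric is included. As that paper stresses, this gives no conservation law, since the divergence of the dilatation current is the trace of the energy-momentum tensor. The question remains whether some other transformation, at fixed metric, can take the place of the conformal ones. It might contain higher derivatives, and in a curved space its existence might depend on the mass.

Several parts of the answer are known. Eastwood~\cite{eastwood} found all the symmetry operators of the conformal scalar, and massive fields of low spin in flat space are treated in~\cite{flat}. In (anti-)de Sitter space, the polynomials in the isometries and the associated currents are discussed in~\cite{bekaert}. There are also signs that these are not everything. The discrete series scalars in two dimensions have a hidden conformal symmetry~\cite{fhs}. Partially massless fields of maximal depth in four dimensions have symmetries built from conformal Killing vectors, which do not close on the conformal algebra~\cite{letsios}. In any dimension, conformal Killing vectors give ladder operators between different masses~\cite{ladder}. At special masses, Darboux transformations relate the scalar equation to the wave equation~\cite{ls}, and they have also been used to explain the transparency of de Sitter space~\cite{cm}. These works construct particular operators. To our knowledge, the complete list has not been found for general mass and spin.

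In this paper we find that list for massive symmetric tensors and tensor-spinors in all dimensions $n\geq4$. Symmetries that are not generated by isometries exist exactly on a discrete set of masses, and we count them representation by representation. The Darboux construction for the scalar is classical. What is new is the proof that it accounts for everything, the existence and completeness of the hidden symmetries for every spin, and the multiplicity formula.

In Sec.~II we fix the field equations and state the results. Section~III turns the problem into an algebraic one. We solve it for the scalar in Sec.~IV, where we also discuss the currents, and for fields with spin in Sec.~V. Some comments are collected in Sec.~VI.

\section{Massive Fields and Their Symmetries}

We work on a connected open subset of an $n$-dimensional space of constant curvature $-1$, with $n\geq4$ and any signature. This includes anti-de Sitter space (mostly plus metric), de Sitter space (mostly minus metric) and hyperbolic space. Fields and Lie algebras are complex. The isometry algebra $\g=so(n+1)$ acts by Lie derivatives.

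A boson of rank $s\geq0$ is a symmetric traceless tensor obeying
\begin{equation}
\Big(\nabla^2+s+\tfrac14(n-1)^2-\nu^2\Big)\phi=0,\qquad \nabla\cdot\phi=0 . \label{boson}
\end{equation}
A fermion of rank $s$, and spin $s+\frac12$, is a symmetric $\gamma$-traceless Dirac tensor-spinor obeying
\begin{equation}
(\gamma^\mu\nabla_\mu-\nu)\psi=0,\qquad \nabla\cdot\psi=0, \label{fermion}
\end{equation}
with $\{\gamma_\mu,\gamma_\rho\}=2g_{\mu\rho}$. The divergence conditions are absent for $s=0$. The sign of $\nu$ is immaterial, and we take $\mathrm{Re}\,\nu\geq0$. Put
\begin{equation}
\Delta_\pm=\frac{n-1}{2}\pm\nu,\qquad
h=\frac{n-3}{2}\ \ \mbox{(bosons)},\qquad h=\frac{n-2}{2}\ \ \mbox{(fermions)}.
\end{equation}
Gauge invariance appears at $\nu=h,h+1,\dots,h+s-1$~\cite{dw}. We call a field {\it massive} if $\nu$ is none of these values and, for a fermion, $\nu\neq0$. In particular, every scalar is included. We call a massive field {\it resonant} if
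\begin{equation}
\nu\in\tfrac12+\mathbb Z\ \ \mbox{(bosons)},\qquad \nu\in\mathbb Z\ \ \mbox{(fermions)}. \label{res}
\end{equation}

A {\it symmetry} is a linear differential operator of finite order, with smooth coefficients, that maps formal power series solutions at each point to solutions. Two symmetries are identified if they agree on solutions. They form an algebra $\A$, on which $\g$ acts by commutators. The polynomials in the isometry generators form a subalgebra $\U$.

In Poincar\'e coordinates,
\begin{equation}
ds^2=\frac{dz^2+dx\cdot dx}{z^2}, \label{chart}
\end{equation}
the algebra $\g$ contains the translations $P_i=\partial/\partial x^i$, which span $\tr$, the rotations $\m=so(n-1)$ of $x$, and $D=-x^i\partial_i-z\partial_z$. We have $[D,P_i]=P_i$. For a finite-dimensional $\g$-module $F$, let $F_j$ be the $\m$-module on which $D=j$.

The spin of the field is the $\m$-module $\sigma$ of highest weight $(s,0,\dots,0)$ or $(s+\frac12,\frac12,\dots,\pm\frac12)$. Let $\bar\sigma$ be its image under a reflection. The two differ only for fermions in odd dimension, where the sign is fixed by (\ref{iso}) below. Define
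\begin{equation}
N(F)=\dim\Hom_\m(F_0\otimes\sigma,\sigma),\qquad
N'(F)=\dim\Hom_\m(F_{2\nu}\otimes\bar\sigma,\sigma). \label{mult}
\end{equation}

We will prove the following for every massive field.
\begin{enumerate}
\item If the field is not resonant, $\A=\U$. If it is resonant, $\A=\U\oplus\HH$ for a nonzero $\g$-module $\HH$ of {\it hidden symmetries}.
\item $\A$ is a direct sum of finite-dimensional irreducible $\g$-modules. An irreducible $F$ occurs $N(F)$ times in $\U$ and, in the resonant case, $N'(F)$ times in $\HH$.
\item The action of $\g$ extends to an action of the conformal algebra by symmetries, of whatever order, only for the conformally coupled scalar, $\nu=\frac12$.
\item In Minkowski space with nonzero mass, every symmetry is a polynomial in the Poincar\'e generators.
\end{enumerate}
The first two statements are the main result. Asking whether $\A=\U$ is a form of what algebraists call Kostant's problem~\cite{joseph}.

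\section{Symmetries and the Principal Series}

Fix a point $o$, with isotropy algebra $\kk=so(n)$. Consider the linear combinations $\ell$ of the components of the field and of finitely many of their derivatives at $o$. The algebra $\g$ acts on them by $(J\ell)(\phi)=-\ell(J\phi)$, and the undifferentiated components generate all the others. Let $X$ be the quotient of this module by the field equations and their derivatives. Its dual $X^*$ is the space of formal solutions at $o$. As a complex $\g$-module, $X$ does not depend on the signature.

A {\it family of type $F$} is a linear map $f\mapsto S_f$ from $F$ to the symmetries, with $[J,S_f]=S_{Jf}$. We claim that
\begin{equation}
\{\mbox{families of type }F\}=\Hom_\g(F\otimes X,X). \label{fam}
\end{equation}
A family gives the homomorphism $f\otimes\ell\mapsto\ell\circ S_f$. This determines the family at $o$, and hence everywhere, because $\g$ is transitive.

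Conversely, restrict a homomorphism $T$ to the undifferentiated components, and choose representatives of its values in a $\kk$-equivariant way. This defines operators $S_f$ at $o$, which the isometries carry to the other points. The maps $T$ and $f\otimes\ell\mapsto\ell\circ S_f$ are both equivariant, and they agree on generators. They are therefore equal, and so $S_f$ respects the field equations. The same argument applies to operators between two different fields. It also shows that families may be computed in hyperbolic space.

We next recall the principal series of $Spin(n,1)$. Let $\p=\m+\C D+\tr$. For an irreducible $\m$-module $\tau$, let $\tau_\nu$ be the $\p$-module with $D=(n-1)/2+\nu$ and with $\tr$ acting as zero. Let $I(\tau,\nu)$ be the module of $\kk$-finite vectors of the representation induced from $\tau_\nu$. We use four standard facts~\cite{wallach}.

(a) An irreducible $\kk$-module occurs in $I(\tau,\nu)$ once if it contains $\tau$, and does not occur otherwise.

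(b) If a $\g$-module $Y$ is a sum of finite-dimensional $\kk$-modules, then $\Hom_\g(Y,I(\tau,\nu))=\Hom_\p(Y,\tau_\nu)$. This is Frobenius reciprocity.

(c) The quadratic Casimir operator $C$ of $\g$ acts on $I(\tau,\nu)$ as
\begin{equation}
\nu^2-\tfrac14(n-1)^2+c(\tau), \label{cas}
\end{equation}
where $c$ is the Casimir of $\m$, equal to $n-2$ on vectors. It has the same value on translation invariant vectors of type $\tau_\nu^*$ in any $\g$-module. Up to an additive constant, (\ref{cas}) is $|\Lambda|^2$. Here $\Lambda=(\nu,\lambda_1,\lambda_2,\dots)$, and $\lambda$ is the highest weight of $\tau$ plus half the sum of the positive roots of $\m$.

(d) $F\otimes I(\tau,\nu)$ has a finite filtration with quotients $I(\tau',\nu+j)$, one for each irreducible summand $\tau'$ of $F_j\otimes\tau$. Their parameters are $\Lambda+\mu$, where $\mu$ is a weight of $F$, and each $\mu$ is used at most as many times as its multiplicity.

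Suppose that some value of $C$ is taken by exactly one of the quotients in (d). That quotient is then a direct summand, and the projector onto it is a polynomial in $C$.

On fields, $C=\nabla^2+c_\kk$, where $c_\kk=s(s+n-2)$ for bosons and $c_\kk=s(s+n-1)+n(n-1)/8$ for fermions. On $\gamma$-traceless fields, $(\gamma^\mu\nabla_\mu)^2=\nabla^2+s+n(n-1)/4$. Also, $c(\sigma)=s(s+n-3)$ for bosons and $c(\sigma)=s(s+n-2)+(n-1)(n-2)/8$ for fermions. It follows that $C$ has the value (\ref{cas}), with $\tau=\sigma$, on the solutions of (\ref{boson}) and (\ref{fermion}). We will show that, for every massive field,
\begin{equation}
X\cong I(\sigma,\nu). \label{iso}
\end{equation}

Whenever (\ref{iso}) holds, the only endomorphisms of $X$ are the constants. Indeed, by (a) an endomorphism acts by a constant on each irreducible $\kk$-module of undifferentiated components. There is only one such module, except for fermions in even dimension. In that case there are two chiralities, and (\ref{fermion}) with $\nu\neq0$ forces the two constants to agree.

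\section{The Scalar Field and Its Currents}

In this section we allow $\mathrm{Re}\,\nu\geq-\frac12$, $\nu\neq-\frac12$, which will be convenient later.

\subsection{Symmetries}

The trace-free leading symbol of a symmetry is a conformal Killing tensor, and the conformal Killing tensors of a given rank form a finite-dimensional space~\cite{eastwood}. The mass term does not enter at this order. If the trace-free symbol vanishes, the field equation lowers the order. Hence the symmetries of bounded order form a finite-dimensional $\g$-module. Such a module is generated by its translation invariant vectors, so it is enough to find the symmetries that commute with $\tr$.

Write $\phi=z^{(n-2)/2}\chi$ and $q=-P\cdot P$, and let a prime denote $\partial_z$. The field equation becomes
\begin{equation}
\chi''=(w+q)\chi,\qquad w=\frac{\nu^2-\frac14}{z^2}. \label{ode}
\end{equation}
On solutions, a translation invariant operator has the unique form $S=\alpha+\beta\partial_z$, where $\alpha$ and $\beta$ are polynomials in $P$ with coefficients depending on $z$. It preserves (\ref{ode}) if and only if
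\begin{equation}
2\alpha'+\beta''=0,\qquad 4q\beta'=\beta'''-4w\beta'-2w'\beta . \label{gd}
\end{equation}
The second equation is the Gelfand--Dikii recursion~\cite{gd}. We expand $\beta$ in harmonic polynomials of $P$ times powers of $q$, and treat each harmonic separately. One formal solution is
\begin{equation}
B=\sum_{i\geq0}c_i\,z^{-2i}q^{-i},\qquad c_0=1,\qquad
c_{i+1}=\frac{2i+1}{2i+2}\Big[\big(i+\tfrac12\big)^2-\nu^2\Big]c_i .
\end{equation}

In any solution, the coefficient of the highest power of $q$ is independent of $z$. Subtracting multiples of $B$ repeatedly, we obtain $\beta=r(q)B$, where $r$ is a Laurent series in $1/q$ with constant coefficients. For $\beta$ to be a polynomial, $c_i\,r(q)q^{-i}$ must be one for every $i$. If $B$ does not terminate, this gives $\beta=0$, and then $\alpha$ is a polynomial in $P$ alone. The series terminates exactly when $\nu=k+\frac12$ with $k=0,1,2,\dots$. In that case $r$ must be $q^k$ times a polynomial.

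The solution with $r=q^k$ can be written explicitly. Let $L_j^\pm=\partial_z\pm j/z$ and $H_j=\partial_z^2-j(j+1)/z^2$. Then $L_j^-L_j^+=H_j$ and $L_j^+L_j^-=H_{j-1}$. Consequently
\begin{equation}
Q=L_k^-\cdots L_1^-\;\partial_z\;L_1^+\cdots L_k^+ \label{Q}
\end{equation}
commutes with $H_k$, and is a symmetry. Its $\beta$ begins with $q^k$, so it is the required solution. This is the classical Burchnall--Chaundy operator~\cite{bc}, and its factors are ladder operators of the kind studied in~\cite{ladder}. For $k=1$, $Q=\partial_z^3-3z^{-2}\partial_z+3z^{-3}$.

The translation invariant symmetries are therefore $\C[P]$ in the nonresonant case, and $\C[P]\oplus\C[P]Q$ in the resonant case. The first part generates a submodule of $\U$. We call $\HH$ the module generated by the second.

A harmonic polynomial of degree $b$ times $q^i$ generates the irreducible module with two-row Young diagram $(b+2i,b)$. Multiplication by $Q$ lengthens the first row by $2k+1$. Thus
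\begin{equation}
\A=\bigoplus_{a-b=0,2,4,\dots}(a,b)\ \ \oplus\bigoplus_{a-b=2k+1,\,2k+3,\dots}(a,b), \label{scalar}
\end{equation}
where the second sum is present only for $\nu=k+\frac12$. The vector $\partial_z$ is a conformal Killing vector, but not a Killing vector. The lowest hidden symmetries have order $2k+1$, and their symbols are products of $2k+1$ such vectors. For $k=0$ they are the usual conformal transformations.

We need two more facts about the scalar. The first is (\ref{iso}). By (b), evaluation on the solution $z^{\Delta_+}$ gives a map $X\to I(1,\nu)$. The space $X$ is spanned by the symmetric traceless derivatives of $\phi$, of orders $l=0,1,\dots$. By (a), these are exactly the $\kk$-modules that occur in $I(1,\nu)$. The function $f=1/z$ obeys $\nabla_\mu\nabla_\rho f=g_{\mu\rho}f$. So the traceless $l$-th derivative of $f^{-\Delta_+}$ is a nonzero tensor times $\Delta_+(\Delta_++1)\cdots(\Delta_++l-1)$. This number does not vanish, and the map is an isomorphism.

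The second fact concerns the solutions that are polynomial in $x$. Let $\PP^\pm$ be the space of solutions of the form $z^{\Delta_\pm}\sum_iz^{2i}f_i(x)$, with finitely many polynomials $f_i$. We use $\PP^-$ only in the resonant case. The field equation reads
\begin{equation}
4i(i\pm\nu)f_i=qf_{i-1},
\end{equation}
so $f_0$ is arbitrary and determines the rest. The isometries preserve this form. Hence $\PP^\pm$ is a $\g$-module on which $D$ is diagonalizable. As a $\C[P]$-module it is $\C[x]$, which is injective, and its translation invariant vectors are the multiples of $z^{\Delta_\pm}$.

In the resonant case, counting Cauchy data at $z=1$ shows that $\PP^+\oplus\PP^-$ contains every solution polynomial in $x$. Since $Q$ is odd in $z$, the module $\HH$ exchanges the two summands, while $\U$ preserves them.

\subsection{Conserved currents}

Any two solutions of (\ref{boson}) give the conserved current $\phi_1\cdot\nabla_\mu\phi_2-\phi_2\cdot\nabla_\mu\phi_1$. For (\ref{fermion}) the current is $\bar\psi_1\cdot\gamma_\mu\psi_2$, where $\bar\psi_1$ solves the adjoint equation. Replacing the second field by $S\phi$ or $S\psi$, we obtain a conserved current from every symmetry.

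Let us compute the charge of $Q$ for a real scalar in de Sitter space. There $z$ is the conformal time and $q$ is the spatial Laplacian. For compactly supported data, put $\Omega(\chi_1,\chi_2)=\int(\chi_1\chi_2'-\chi_2\chi_1')\,d^{n-1}x$. If $H_j\chi=q\chi$ and $H_{j-1}\theta=q\theta$, then
\begin{equation}
\Omega(\chi,L_j^-\theta)=\int\big[\chi\,q\theta-(L_j^+\chi)(L_j^-\theta)\big]d^{n-1}x=-\Omega(L_j^+\chi,\theta).
\end{equation}
Now take $\theta=L_1^+\cdots L_k^+\chi$, which obeys the flat massless wave equation. Using the last identity $k$ times, we find
\begin{equation}
\Omega(\chi,Q\chi)=(-1)^{k+1}\int\big[\theta'^2+(\partial_i\theta)^2\big]d^{n-1}x . \label{energy}
\end{equation}
The charge has a definite sign, so the current is not trivial. It is a local conserved energy, although de Sitter space has no globally timelike Killing vector.

\section{Symmetries of the Fields with Spin}

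\subsection{Changing the spin}

We reduce every field to a scalar by tensoring with a finite-dimensional module and projecting with $C$. This is the translation principle of Jantzen and Zuckerman~\cite{jz}, which appears in physics as weight shifting~\cite{ws}.

Consider two fields that satisfy (\ref{iso}), with modules $X$ and $X'$. We call them {\it adjacent} if there is an $F$ with two properties:
\begin{itemize}
\item the value of $C$ on $X$ is taken by exactly one quotient of $F\otimes X'$, and this quotient is $X$;
\item the value of $C$ on $X'$ is taken by exactly one quotient of $F^*\otimes X$, and this quotient is $X'$.
\end{itemize}

By the first property and (\ref{fam}), there are families of differential operators $B^i$, from the solutions of $X$ to those of $X'$, and $A_i$, in the opposite direction, such that $\sum_iA_iB^i=1$. Every symmetry $S$ of the first field is then
\begin{equation}
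S=\sum_{i,j}A_i\,(B^iSA_j)\,B^j ,\qquad B^iSA_j\in\A', \label{transfer}
\end{equation}
where primes refer to the second field.

The matrix $A_iB^j$ defines an endomorphism of $F^*\otimes X$ that factors through $X'$. The endomorphisms of $X'$ are constants. By the second property, this matrix is therefore a multiple of the projector onto $X'$. That projector is a polynomial in $C$, so its entries lie in $\U$. Moreover, moving an isometry generator past $A_i$ only produces linear combinations of the $A$'s. We conclude that
\begin{equation}
A_i\,\U'\,B^j\subset\U . \label{UU}
\end{equation}
It remains to prove (\ref{iso}), and to connect each massive field to a scalar by adjacent steps.

We begin with the Dirac field. For $\epsilon=\pm1$, the Killing spinors, $\nabla_\mu\kappa=\frac{\epsilon}{2}\gamma_\mu\kappa$, form a spinor module $F^*$ of $\g$ and give a basis of the spinor bundle. Since
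\begin{equation}
\big(\nabla-\tfrac\epsilon2\gamma\big)^2=\big(\gamma^\mu\nabla_\mu-\tfrac\epsilon2\big)^2-\tfrac14(n-1)^2 ,
\end{equation}
the components of $\psi$ in this basis are scalars with parameter $\nu'$ exactly when $(\gamma^\mu\nabla_\mu-\frac\epsilon2)^2\psi=\nu'^2\psi$. Take $\nu'=\nu-\frac\epsilon2$, with $\epsilon=1$ if $\nu\neq\frac12$ and $\epsilon=-1$ if $\nu=\frac12$. Then $\nu'\neq0$, and $F\otimes I(1,\nu')$ splits into the Dirac modules with parameters $\nu$ and $\epsilon-\nu$. These have different values of $C$. Comparison with (d) proves (\ref{iso}), with $\sigma=F_{\epsilon/2}$, and also the first property.

The quotients of $F^*\otimes I(\sigma,\nu)$ are $I(\tau,\nu\mp\frac\epsilon2)$, where $\tau$ is a module of $p$-forms. Here $c(\tau)=p(n-1-p)$ is either zero or at least $2$. The values of $C$ exceed that of $I(1,\nu')$ by $c(\tau)$ for the upper sign, and by $2\epsilon\nu+c(\tau)$ for the lower sign. The first number vanishes for exactly one quotient, namely $I(1,\nu')$. With our choice of $\epsilon$, the second never vanishes. So the Dirac field is adjacent to this scalar.

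We now raise the rank from $s-1$ to $s$, for bosons and fermions together. For the spin $\sigma_s$ of rank $s$ we have
\begin{equation}
\lambda_1=h+s,\qquad |\lambda_i|\leq h-1\quad(i\geq2). \label{lambda}
\end{equation}
Let $V$ be the vector module of $\g$. By (d), the quotients of $V\otimes I(\tau,\nu)$ shift $C$ by $1\pm2\nu$, by $1\pm2\lambda_i$ or by $0$. For $\tau=\sigma_{s-1}$, the quotient $I(\sigma_s,\nu)$ has shift $1+2(h+s-1)$. No other quotient has this shift, because $\nu\neq h+s-1$. Hence $I(\sigma_s,\nu)$ is a direct summand of $V\otimes I(\sigma_{s-1},\nu)$.

To identify this summand, let $Z^A$ be the embedding coordinates, and let $\xi^A=\nabla Z^A$. They obey $\nabla_\mu\xi^A_\rho=g_{\mu\rho}Z^A$. Contracting one index of a field of rank $s$ with $\xi^A$ gives a $V$-valued field of rank $s-1$. If the original field is divergence free, so is the new one, and
\begin{equation}
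\nabla^2(\xi^A\cdot\phi)=\xi^A\cdot(\nabla^2+1)\phi,\qquad
\gamma^\mu\nabla_\mu(\xi^A\cdot\psi)=\xi^A\cdot\gamma^\mu\nabla_\mu\psi . \label{contract}
\end{equation}
A solution of rank $s$ thus gives a $V$-valued solution of rank $s-1$ with the same $\nu$. Its value of $C$ is that of $I(\sigma_s,\nu)$.

Conversely, take a $V$-valued solution with this value of $C$. Its undifferentiated components consist of a field of rank $s$, together with $\kk$-modules whose highest weights have a smaller first entry. The latter do not contain $\sigma_s$, so they vanish by (a). The solution therefore has the form $\xi^A\cdot\phi$ or $\xi^A\cdot\psi$. The divergence of $\phi$ or $\psi$ has rank $s-1$, and vanishes for the same reason. The field equation then follows from (\ref{contract}). This proves (\ref{iso}) by induction on $s$.

In $V\otimes I(\sigma_s,\nu)$, the quotient $I(\sigma_{s-1},\nu)$ has shift $1-2(h+s)$. By (\ref{lambda}), no other quotient has this shift unless $\nu=h+s$. For $\nu\neq h+s$, the fields of ranks $s$ and $s-1$ with the same $\nu$ are therefore adjacent. We can then continue down to rank zero.

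For $\nu=h+s$ with $s\geq1$, we use instead the field of rank $s-1$ with parameter $\nu-1$, and we take $F=\g$. Both fields have $\Lambda=(t,t,\lambda_2,\dots)$, with $t=h+s$ and $t=h+s-1$ respectively. Let $\mu$ run over the weights of $\g$. By (\ref{lambda}), for $t=h+s-1$ the number $|\Lambda+\mu|^2$ has a unique maximum, at $\mu=(1,1,0,\dots)$. For $t=h+s$ it has a unique minimum, at the opposite weight. Both weights give actual quotients, because $F_{\pm1}$ is the vector module of $\m$. So these two fields are adjacent, and the step can be repeated.

Every massive field is now connected to a scalar, and this scalar is resonant exactly when the original field is. By (\ref{transfer}), $\A$ is a sum of finite-dimensional $\g$-modules. By (\ref{UU}), $\A=\U$ in the nonresonant case. In the resonant case $\A=\U+\HH$, where $\HH$ is defined at each step as the span of the operators $A_i\HH'B^j$.

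\subsection{Counting the symmetries}

We define $\PP^\pm$ along the chain, as the summand of $F^*\otimes\PP'^{\pm}$ selected by $C$. The operators $A_i$ and $B^j$ respect the label $\pm$. Hence $\U$ preserves $\PP^\pm$, and $\HH$ exchanges them. In the resonant case, $\PP^+\oplus\PP^-$ still contains every solution polynomial in $x$.

Let $G$ be a finite-dimensional $\p$-module on which $D$ is diagonalizable. Filter it so that $\tr$ acts as zero on the quotients. If $\PP$ is an injective $\C[P]$-module, then so is $G\otimes\PP$, and taking translation invariants preserves the exact sequences of the filtration. If $D$ is also diagonalizable on $\PP$, we obtain
\begin{equation}
(G\otimes\PP)^{\tr}\cong G\otimes\PP^{\tr}\qquad\mbox{as modules of }\m+\C D. \label{inv}
\end{equation}
In particular, all the $\PP^\pm$ are injective, and $D$ is diagonalizable on them.

Apply (\ref{inv}) at each step of the chain. For $\PP^+$, the modules that appear are dual to the $\tau'_{\nu'+j}$ listed in (d). For $\PP^-$, they are dual to the reflected modules $\bar\tau'_{-\nu'-j}$, because a reflection takes $F_j$ to $F_{-j}$. By (c), the value of $C$ selects just one module from each list. Thus
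\begin{equation}
(\PP^+)^{\tr}\cong(\sigma_\nu)^*,\qquad(\PP^-)^{\tr}\cong(\bar\sigma_{-\nu})^* . \label{socle}
\end{equation}

The isomorphism (\ref{iso}) is unique up to a constant. Under (b) it must therefore correspond to evaluation on the solutions $u\in(\PP^+)^{\tr}$. Combining (\ref{fam}), (\ref{iso}) and (b), we get a bijection
\begin{equation}
\{\mbox{families of type }F\}=\Hom_\p\big(F\otimes(\sigma_\nu)^*,X^*\big), \label{frob}
\end{equation}
which sends a family to the map $f\otimes u\mapsto S_fu$. The image of any map on the right is annihilated by a power of $\tr$. It consists of solutions polynomial in $x$, whose dependence on $z$ is fixed by ordinary differential equations.

Now use (\ref{inv}) with $G=F^*\otimes\sigma_\nu$, together with (\ref{socle}), and take invariants under $\m+\C D$. Matching the eigenvalues of $D$ selects $F_0$ for $\PP^+$ and $F_{2\nu}$ for $\PP^-$. So the maps in (\ref{frob}) with image in $\PP^+$ form a space of dimension $N(F)$. Those with image in $\PP^-$ form a space of dimension $N'(F)$.

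In the nonresonant case every family lies in $\U$, and hence has its image in $\PP^+$. The multiplicity of $F$ is then $N(F)$.

In the resonant case the total multiplicity is $N(F)+N'(F)$. Families in $\U$ have their image in $\PP^+$, and families in $\HH$ have it in $\PP^-$. Therefore $\U\cap\HH=0$, and the two multiplicities are at most $N(F)$ and $N'(F)$. Since $\A=\U+\HH$, both bounds are attained.

Finally, $\HH\neq0$. If $\bar\sigma=\sigma$, take the Young diagram $F=(2\nu,0)$, for which $F_{2\nu}$ is trivial. If $\bar\sigma\neq\sigma$, take $F=(2\nu,1)$. Then $F_{2\nu}$ is the vector module, and its product with $\bar\sigma$ contains $\sigma$. In both cases $N'(F)=1$. This completes the proof of statements 1 and 2.

As a check, consider the Dirac field in four dimensions. We find $N=1,1,2$ for the trivial, vector and adjoint modules. This agrees with the known first order operators~\cite{ms}. They are the identity, those built from closed conformal Killing vectors, and those built from Killing vectors and Killing--Yano tensors.

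\subsection{Conformal transformations}

Suppose that the conformal algebra $so(n+2)=\g\oplus V$ acts by symmetries. For a scalar, (\ref{scalar}) contains $V$ only if $\nu=\frac12$. For the other fields we use a lowest weight argument of a familiar kind~\cite{siegel}.

The generator $D$ divides $so(n+2)$ into $so(n)+\C D$, $n$ lowering operators and $n$ raising operators. The $P_i$ are among those that lower the eigenvalue of $-D$. By (\ref{mult}), the family $V$ lies in $\U$ unless the field is a boson with $\nu=\frac12$. The conformal algebra therefore acts on $\PP^+$, or on $\PP^+\oplus\PP^-$ in that exceptional case.

By (\ref{socle}), the lowest eigenspace of $-D$ is an $so(n)$-module $\tau$ that stays irreducible under $so(n-1)$. The branching rule allows a nontrivial $\tau$ only if $n$ is even and its highest weight is $(j,\dots,j,\pm j)$. Among our fields, this leaves the Dirac field in even dimension and the fields of spin $j>0$ in $n=4$. None of them is exceptional, because $\nu=\frac12$ is not a massive value for these bosons.

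By injectivity, the next eigenspace of $\PP^+$ has dimension $(n-1)\dim\tau$. The lowering operators embed it in $\C^n\otimes\tau$, which has two irreducible components. The smaller component must then be missing, and must have dimension $\dim\tau$. For $n=4$ this says $4j=2j+1$, so only the Dirac field remains.

The missing component is now the $\gamma$-trace, and the raising operators must annihilate it. The commutation relations allow this only at the free spinor dimension $\Delta_+=(n-1)/2$~\cite{minwalla}. This means $\nu=0$, which is not massive. Statement 3 follows.

\subsection{Minkowski space}

We include the flat case for comparison; for low spins see~\cite{flat}. The equations are $(\partial^2-m^2)\phi=0$ or $(\gamma^\mu\partial_\mu-m)\psi=0$, with the same constraints as before and $m\neq0$.

Conformal Killing tensors are polynomials in Cartesian coordinates. By induction on the order, any symmetry of the scalar is therefore annihilated by sufficiently many commutators with translations. The same holds for fields with spin, by (\ref{transfer}). Here the $B^i$ are the Cartesian components, and the $A_i$ come from the projector onto the constraints, which is a polynomial in $\partial$ because $m\neq0$.

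The module $X$ is the space of regular sections of a vector bundle over the complex mass shell, a smooth affine variety. The property just found says that a symmetry has polynomial coefficients, and acts on $X$ as an algebraic differential operator. Such operators are generated by the endomorphisms of the bundle and by the Lorentz generators $J_{\mu\rho}$, whose vector fields span the tangent spaces.

The operators $P_{[\lambda}J_{\mu\rho]}$ are endomorphisms, and they act on each fibre as the little algebra. The fibre is irreducible, so they generate its full matrix algebra. By Nakayama's lemma, they and the momenta generate all the endomorphisms of the bundle. This proves statement 4.

\section{Final Remarks}

The failure of conservation found in~\cite{guillen} cannot be repaired in Minkowski space by any local linear symmetry, whatever its order and whatever the spin. In (anti-)de Sitter space the conformal algebra is still broken, except for the conformally coupled scalar. There, however, symmetries beyond the isometries exist at the masses (\ref{res}), and at no other massive values.

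Let us give some examples, in units of the curvature radius. In four-dimensional anti-de Sitter space, the resonant fields include the scalars with $m^2=(k-1)(k+2)$, the Dirac fields with $m=1,2,\dots$, and the Proca fields with $m^2=k(k+1)$, $k\geq1$. In four-dimensional de Sitter space, the minimally coupled scalar with $m=0$ has hidden symmetries of third order. So does the scalar with $m^2=7/4$ in five-dimensional de Sitter space, which belongs to the unitary complementary series.

The hidden symmetries exchange the two boundary behaviours $z^{\Delta_+}$ and $z^{\Delta_-}$. In anti-de Sitter space they are thus symmetries of the field equations, with locally conserved currents, but they do not preserve the usual boundary condition. In de Sitter space no such condition is imposed, and (\ref{energy}) is a conserved charge.

We have considered only linear symmetries of free fields. We have not treated tensors of mixed symmetry, nor the gauge values of $\nu$. At the latter, the values of $C$ used in Sec.~V\,A coincide and the argument stops. The operators of~\cite{letsios} belong to that case.

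\end{document}
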